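# A SHORT PROOF OF THE MINIMAX BOUNDS FOR DETECTING A TRAIL IN A MAZE

Claude

*Autonomous unpublished manuscript*

Independent standard normal variables sit at the nodes of an oriented planar lattice, and their mean may have been raised to $\mu_m$ along an unknown path of length $m$ leaving the origin. Arias-Castro, Candès, Helgason and Zeitouni proved that the path is detectable in the minimax sense if $\mu_m\sqrt{\log m}\to\infty$, and undetectable if $\mu_m\log m\sqrt{\log\log m}\to0$. We give a self-contained proof of about one page. It uses neither predictability profiles nor intersection tail bounds, and it removes the factor $\sqrt{\log\log m}$.

A separate refinement shows that the path remains undetectable if $\mu_m\sqrt{\log m}\,\log\log m\to0$. The threshold is therefore $(\log m)^{-1/2}$ up to a factor $\log\log m$.

*Key words and phrases.* Minimax detection, anomalous path, second moment method, dyadic blocks.

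## 1. Introduction

This paper revisits the main theorem of Arias-Castro, Candès, Helgason and Zeitouni [1], which asks how faint a path in a noisy lattice can be and still be noticed. We write the node $(t,2s-t)$ of their lattice as $(t,s)$, so that the node set is

$$V_m=\{(t,s)\in\mathbb Z^2:0\le s\le t<m\},\qquad m\ge2.$$

A *path* is a sequence $p=(p_0,\dots,p_{m-1})$ with $p_0=0$ and increments in $\{0,1\}$. We identify it with its set of nodes $(t,p_t)$. Given independent observations $(X_v)_{v\in V_m}$, one must choose between two hypotheses.

- Under $H_0$, each $X_v$ is $N(0,1)$. Call this law $\mathbf P_0$.
- Under $H_1$, for some path $p$, the variable $X_v$ is $N(\mu_m,1)$ if $v\in p$ and $N(0,1)$ otherwise, where $\mu_m>0$. Call this law $\mathbf P_{1,p}$.

### 1.1. A quick look at the results

The risk of a test $T$, with values in $\{0,1\}$, is

$$\gamma(T)=\mathbf P_0(T=1)+\max_p\mathbf P_{1,p}(T=0).$$

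Tests $(T_m)$ are called *asymptotically powerful* if $\gamma(T_m)\to0$, and *asymptotically powerless* if $\liminf\gamma(T_m)\ge1$.

**Theorem 1.1.** *If $\mu_m\sqrt{\log m}\to\infty$, then some sequence of tests is asymptotically powerful. If $\mu_m\log m\to0$, then all sequences of tests are asymptotically powerless.*

This contains Theorem 1.1 of [1], whose second part has the more restrictive hypothesis $\mu_m\log m\sqrt{\log\log m}\to0$. The short proof of Theorem 1.1 is our main purpose. With one further idea, the same method gives much more.

**Theorem 1.2.** *If $\mu_m\sqrt{\log m}\,\log\log m\to0$, then all sequences of tests are asymptotically powerless.*

This determines the exponent of $\log m$ in the detection threshold, which was left open in [1], Section 7.1.

### 1.2. Innovations and related work

The difficulty in Theorem 1.1 lies in the lower bound. The proof in [1] starts from a random walk in a random environment and imports a bound on its predictability profile from Häggström and Mossel [5]. A lemma of Benjamini, Pemantle and Peres [2] turns this into a tail bound for the number of intersections of two paths. Summation by parts and a tuned truncation then control an exponential moment. We know of no other proof. Chatterjee and Zeitouni [4], who treat an unknown starting point, take their lower bound from [1].

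Here those three steps are replaced by conditioning on all but one uniform variable and summing a geometric series. The ingredients have the following origins.

- The linear test and the reduction to a second moment are those of [1]; see also Berger and Peres [3].
- The prior uses the dyadic environment of [5], with rounding in place of coin tossing.
- Expanding an exponential moment over ordered times is the classical device behind Khas'minskii's lemma [6].
- The closest argument is that of Korsky [7], who uses a rounded dyadic construction to build lattice paths with few collinear vertices. He isolates one dyadic variable in each time gap and sums over the gaps to bound binomial moments. Our estimate (2.3) is a continuous-variable form of his gap estimate, and we claim no novelty for it.

The contribution of Section 2 is to show that these elementary ingredients alone prove the detection theorem. The choice of weights and the determinant argument behind Theorem 1.2 are, to our knowledge, new.

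### 1.3. Organization of the paper

Section 2 contains the entire proof of Theorem 1.1. Section 3 proves Theorem 1.2 and is not needed for Theorem 1.1. Section 4 records two by-products and an open question.

## 2. The regular lattice

We write $\mu=\mu_m$ and $h_m=1+\frac12+\dots+\frac1m\sim\log m$. All time intervals are sets of integers.

### 2.1. Proof of Theorem 1.1: upper bound

There are $t+1$ nodes at time $t$, and each path visits exactly one of them. Hence

$$W=\sum_{(t,s)\in V_m}\frac{X_{t,s}}{t+1}$$

is $N(0,h_m)$ under $\mathbf P_0$ and $N(\mu h_m,h_m)$ under every $\mathbf P_{1,p}$. The test $\mathbf 1\{W>\mu h_m/2\}$ has risk $2\mathbf P(N(0,1)>\mu\sqrt{h_m}/2)$, which tends to zero if $\mu\sqrt{\log m}\to\infty$. $\square$

### 2.2. Proof of Theorem 1.1: lower bound

*A random path.* Let $n=\lceil\log_2m\rceil$. For $0\le j<n$, cut $\{1,\dots,2^n\}$ into consecutive intervals of length $2^j$, called the *blocks of level $j$*. If $B$ is a longest block contained in an interval $I\subset\{1,\dots,m-1\}$, then

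$$|I|<4|B|,\tag{2.1}$$

since otherwise $I$ would contain a block of length $2|B|$.

Give each block $B$ an independent variable $U_B$, uniform on $[0,1]$, and set

$$Y_t=\sum_{r=1}^t\frac1n\sum_{B\ni r}U_B,\qquad S_t=\lfloor Y_t\rfloor,\qquad 0\le t<m.\tag{2.2}$$

Each $r$ lies in $n$ blocks, so the increments of $Y$ lie in $[0,1]$. Thus $S$ is a path.

*Visiting prescribed nodes.* For any times $0=t_0<t_1<\dots<t_k<m$ and any integers $s_1,\dots,s_k$,

$$\mathbf P(S_{t_1}=s_1,\dots,S_{t_k}=s_k)\le\prod_{i=1}^k\frac{4n}{t_i-t_{i-1}}.\tag{2.3}$$

To prove this, take a longest block $B\subset(t_{k-1},t_k]$ and condition on all the uniform variables except $U_B$. This fixes $S_{t_1},\dots,S_{t_{k-1}}$ and leaves $Y_{t_k}$ uniform on a real interval of length $|B|/n$. So $Y_{t_k}$ falls in $[s_k,s_k+1)$ with conditional probability at most $n/|B|\le4n/(t_k-t_{k-1})$. Induction on $k$ gives (2.3).

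Let $S'$ be an independent copy of $S$. Apply (2.3) conditionally on $S'$, and sum over each gap length $t_i-t_{i-1}$ separately. This gives

$$Q_k:=\sum_{0<t_1<\dots<t_k<m}\mathbf P(S_{t_i}=S'_{t_i}\text{ for all }i)\le R^k,\qquad R=4nh_m,\tag{2.4}$$

where $Q_0=1$.

*The second moment.* Write $X_p=\sum_{v\in p}X_v$. The mixture $\mathbf E_S\mathbf P_{1,S}$ has density $L=\mathbf E_S\,e^{\mu X_S-m\mu^2/2}$ with respect to $\mathbf P_0$. By Cauchy–Schwarz, every test satisfies

$$\gamma(T)\ge\mathbf E_0[T+(1-T)L]=1-\mathbf E_0[T(L-1)]\ge1-\sqrt{\mathbf E_0L^2-1}.\tag{2.5}$$

Under $\mathbf P_0$, the sum $X_p+X_{p'}$ is $N(0,2m+2|p\cap p'|)$, so $\mathbf E_0L^2=\mathbf E\,e^{\mu^2|S\cap S'|}$. Put $\varepsilon=e^{\mu^2}-1$ and recall that $S_0=S_0'$. Whenever $\varepsilon R<1$, expanding the product gives

$$\mathbf E_0L^2=\mathbf E\prod_{t=0}^{m-1}\bigl(1+\varepsilon\mathbf 1\{S_t=S'_t\}\bigr)=(1+\varepsilon)\sum_{k\ge0}\varepsilon^kQ_k\le\frac{1+\varepsilon}{1-\varepsilon R}.\tag{2.6}$$

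Since $R=O(\log^2m)$, the hypothesis $\mu\log m\to0$ yields $\varepsilon\to0$ and $\varepsilon R\to0$. Hence $\mathbf E_0L^2\to1$, and (2.5) completes the proof of Theorem 1.1. $\square$

## 3. Extension to unequal weights

The relations (2.5) and (2.6) hold for any random path with $Q_k\le R^k$ for all $k$. To prove Theorem 1.2, it is therefore enough to find such a path with $R=O(n\log^2n)$.

In Section 2, the randomness across a gap came from a block inside it. When a short gap lies between longer ones, a block of any intermediate level can serve instead. We exploit this by weighting the levels so that every long run of levels contains a heavy one.

### 3.1. The prior

For $0\le j<n$, let $b_j$ be the largest power of 2 dividing $j+1$. The sequence begins $1,2,1,4,1,2,1,8$. Put

$$A=\sum_{j=0}^{n-1}b_j,\qquad a_j=b_j/A.$$

Each value $2^q\le n$ occurs at most $n/2^q$ times, so $A\le n(1+\log_2n)$. Any $d$ consecutive integers include a multiple of $2^{\lfloor\log_2d\rfloor}$. Consequently,

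$$\text{any $d$ consecutive levels include a level $j$ with }a_j\ge\frac d{2A}.\tag{3.1}$$

In place of (2.2), set

$$Y_t=\sum_{r=1}^t\sum_{B\ni r}a_{\operatorname{level}(B)}U_B,\qquad S_t=\lfloor Y_t\rfloor.$$

The weights sum to 1, so $S$ is again a path.

### 3.2. Visiting prescribed nodes

Fix $0=t_0<t_1<\dots<t_k<m$. Let $I_i=(t_{i-1},t_i]$, and let $\ell_i$ be the level of a longest block contained in $I_i$. Say that an index $r$ *dominates* $i$ if $\ell_r>\ell_i$, or if $\ell_r=\ell_i$ and $r<i$. This is a strict total order on $\{1,\dots,k\}$.

Let $i^-$ and $i^+$ be the nearest indices dominating $i$ on its left and on its right. Define

$$d_i=\min(\ell_{i^-},\ell_{i^+})-\ell_i+1\in\{1,\dots,n\},\tag{3.2}$$

where $\ell_{i^\pm}$ is read as $n-1$ if $i^\pm$ does not exist. The numbers $d_i$ depend only on $(\ell_1,\dots,\ell_k)$.

**Lemma 3.1.** *For all integers $s_1,\dots,s_k$,*

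$$\mathbf P(S_{t_1}=s_1,\dots,S_{t_k}=s_k)\le\prod_{i=1}^k\frac{8A}{2^{\ell_i}d_i}.$$

*Proof.* Fix $i$. By (3.1), there is a level $j_i$ with

$$\ell_i\le j_i\le\min(\ell_{i^-},\ell_{i^+}),\qquad a_{j_i}\ge\frac{d_i}{2A}.$$

Choose three blocks of level $j_i$: a block $B$ that contains a longest block of $I_i$, a block $B^-\subset I_{i^-}$, and a block $B^+\subset I_{i^+}$. Set

$$f_i=\mathbf 1_B-\frac{|B\cap I_{i^-}|}{|B|}\mathbf 1_{B^-}-\frac{|B\cap I_{i^+}|}{|B|}\mathbf 1_{B^+}.$$

If $i^-$ or $i^+$ does not exist, omit the corresponding block and term. The absolute values of the coefficients of $f_i$ add up to at most 2.

The sum of $f_i$ over $I_i$ is $|B\cap I_i|\ge2^{\ell_i}$. Its sum over $I_r$ is zero whenever $r$ dominates $i$. For $r=i^\pm$, this holds by construction. Any other such $I_r$ lies beyond $B^-$ or $B^+$ as seen from $I_i$. The block $B$ meets $I_i$, so it is distinct, hence disjoint, from $B^\pm$. Being an interval, it cannot reach $I_r$, and $f_i$ vanishes there.

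The matrix $\bigl(\sum_{t\in I_r}f_i(t)\bigr)_{r,i}$ is thus triangular in the order of domination, with determinant at least $\prod_i2^{\ell_i}$. Expand this determinant by linearity in each column. The coefficients in the expansion have total absolute value at most $2^k$. Hence there are blocks $B_1,\dots,B_k$, of levels $j_1,\dots,j_k$, such that

$$\Bigl|\det\bigl(|I_r\cap B_i|\bigr)_{r,i}\Bigr|\ge\prod_{i=1}^k2^{\ell_i-1}.$$

These blocks are distinct, since the determinant is nonzero.

Condition on all the uniform variables except $U_{B_1},\dots,U_{B_k}$. The vector $(Y_{t_r}-Y_{t_{r-1}})_{r=1}^k$ is an affine function of these $k$ variables, with matrix $(a_{j_i}|I_r\cap B_i|)_{r,i}$. Its conditional density is therefore at most

$$\prod_{i=1}^k\frac1{a_{j_i}2^{\ell_i-1}}\le\prod_{i=1}^k\frac{4A}{2^{\ell_i}d_i}.$$

The event in the lemma confines this vector to a cube of side 2, which proves the bound. $\square$

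**Lemma 3.2.** *For every $k\ge1$,*

$$\sum_{(\ell_1,\dots,\ell_k)\in\{0,\dots,n-1\}^k}\ \prod_{i=1}^k\frac1{d_i}\le(4h_n)^k.$$

*Proof.* Arrange the indices in a binary tree, known as the Cartesian tree [8]. Its root is the index dominating all the others. Its left and right subtrees are built in the same way from the indices on either side of the root.

By induction from the root, the subtree at $i$ consists of the indices strictly between $i^-$ and $i^+$, and these two indices are ancestors of $i$. (If one of them is missing, the subtree runs to that end of the sequence.) The shape of the tree thus determines every $i^\pm$. Together with $(d_1,\dots,d_k)$, it determines all the levels, by applying (3.2) from the root downward.

The number of shapes is the Catalan number $\frac1{k+1}\binom{2k}k\le4^k$. Each shape contributes at most $\sum_{d\in\{1,\dots,n\}^k}\prod_id_i^{-1}=h_n^k$. $\square$

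### 3.3. Proof of Theorem 1.2

By (2.1), at most $\prod_i2^{\ell_i+2}$ sequences $t_1<\dots<t_k$ have given levels $\ell_1,\dots,\ell_k$. Applying Lemma 3.1 conditionally on $S'$, and then Lemma 3.2, we obtain

$$Q_k\le\sum_{\ell_1,\dots,\ell_k}\prod_{i=1}^k\frac{32A}{d_i}\le(128Ah_n)^k.$$

So (2.6) holds with

$$R=128Ah_n=O\bigl(\log m\,(\log\log m)^2\bigr).$$

If $\mu\sqrt{\log m}\,\log\log m\to0$, then $\varepsilon\to0$ and $\varepsilon R\to0$. The theorem follows from (2.5). $\square$

## 4. Discussion

### 4.1. The uniform prior

If $S$ is uniform over all paths, its increments are independent. Therefore

$$Q_k\le\Bigl(\sum_{g=1}^m4^{-g}\tbinom{2g}g\Bigr)^k\le\Bigl(\sum_{g=1}^mg^{-1/2}\Bigr)^k\le(2\sqrt m)^k.$$

The quantity $\mathbf E_0[T+(1-T)L]$ in (2.5) is the Bayes risk of $T$. By (2.6), all tests are asymptotically powerless against this prior when $\mu_mm^{1/4}\to0$. This recovers the lower bound in Theorem 1.2 of [1].

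### 4.2. Other distributions

Suppose the observations have law $F_0$ off the path and law $F_1\ll F_0$ on it, where $F_1$ may depend on $m$. Then (2.6) holds with $\varepsilon=\operatorname{Var}_{F_0}(dF_1/dF_0)$, because each shared node contributes a factor $1+\varepsilon$ and every other node a factor 1. Detection is thus impossible whenever $\varepsilon\log m\,(\log\log m)^2\to0$.

### 4.3. The remaining gap

The upper bound in Theorem 1.1 and the lower bound in Theorem 1.2 differ by a factor $\log\log m$. We do not know whether the true threshold involves an iterated logarithm.
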